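\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\bn}{bn}
\DeclareMathOperator{\sign}{sign}

\title[Binding numbers of tight lens spaces]{Binding numbers of tight contact structures on $L(n,1)$ and $\rho$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every tight contact structure on the lens space $L(n,1)$ is supported by a planar open book with $n$ binding components. We determine exactly when this number is minimal, and we estimate the possible saving up to a bounded factor. Using $\rho$-invariants, we also show that every planar open book supporting a tight contact structure on $L(n,1)$ has at least a constant times $\sqrt{n}$ binding components.
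\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Etnyre and Ozbagci \cite{EO} measured the complexity of a contact 3-manifold by the pages of its supporting open books. For a planar contact structure $\xi$, their \emph{binding number} $\bn(\xi)$ is the least number of binding components of a planar open book supporting $\xi$. Lower bounds are hard to obtain, since a planar surface with four or more boundary components has a very large mapping class group.

The first test case is the lens space $L(n,1)$ with $n\geq 2$. For an integer $r$ with $|r|\leq n-2$ and $r\equiv n \pmod 2$, let $\xi_{n,r}$ be the result of Legendrian surgery on the Legendrian unknot with Thurston-Bennequin number $1-n$ and rotation number $r$. These are all the tight contact structures on $L(n,1)$ (\cite{Gi,Ho}). Each of them has an obvious planar open book with $n$ binding components. Etnyre and Ozbagci computed the binding numbers for small $n$, and the general case was left open.

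\begin{problem}\label{prob:value}
What is $\bn(\xi_{n,r})$?
\end{problem}

Farkas \cite{F} recently studied the equality $\bn(\xi_{n,r})=n$ and discovered that it can fail: $\xi_{7,\pm1}$ has a planar open book with only four binding components. This raises the following more specific problem.

\begin{problem}\label{prob:minimal}
For which $n$ and $r$ is $\bn(\xi_{n,r})=n$?
\end{problem}

We solve Problem~\ref{prob:minimal} completely.

\begin{theorem}\label{thm:main}
The equality $\bn(\xi_{n,r})=n$ holds if and only if $|r|\geq n-4$ or $n\leq 6$. In all other cases $\bn(\xi_{n,r})\leq n-3$, with equality if $|r|=n-6$ or $n\leq 10$.
\end{theorem}

We do not solve Problem~\ref{prob:value} in general, but we obtain the estimates below. Put $q=(n-2-|r|)/2$. The Legendrian unknot defining $\xi_{n,r}$ has $q$ stabilizations of one sign and at least $q$ of the other.

\begin{theorem}\label{thm:bounds}
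The binding numbers have the following properties.
\begin{enumerate}
\item If $q\geq 1$, then
\begin{equation*}
n-3q+3\;\leq\; \bn(\xi_{n,r})\;\leq\; n-3\min\left\{\left\lfloor \frac{q}{2}\right\rfloor,\ \left\lfloor \frac{n-1}{6}\right\rfloor\right\}.
\end{equation*}
In particular, $q-2\leq n-\bn(\xi_{n,r})\leq 3q-3$.
\item There is a constant $c>0$ such that $\bn(\xi_{n,r})\geq c\sqrt{n}$ for all $n$ and $r$.
\end{enumerate}
\end{theorem}

Our upper bounds take the example of Farkas as a building block. The lower bound in (1) comes from the homology of a planar Lefschetz fibration, through a theorem of Wendl \cite{W}. This way of using his theorem goes back to Plamenevskaya and Van Horn-Morris \cite{PV}, and we use formulas of Ghiggini, Golla and Plamenevskaya \cite{GGP}. That bound says nothing when $|r|$ is small compared with $n$. For (2) we prove instead an inequality between binding numbers and $\rho$-invariants, which is valid for every planar Stein fillable contact 3-manifold (Proposition~\ref{prop:rho}). The idea of bounding a complexity of $L(n,1)$ from below by its $\rho$-invariant is due to Cha \cite{C}, who applied it to triangulations. His bound does not apply directly here, because the number of binding components does not control the size of a triangulation. We overcome this by a cobordism to a graph manifold.

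\section{Construction of planar open books}\label{sec:construction}

We refer to \cite{E} for the basic facts on open books used in this section. Let $P$ be a page of an open book supporting the standard contact structure $\xi_{st}$ on $S^3$. Projection along an adapted Reeb vector field identifies $\xi_{st}|_P$ with $TP$. A global trivialization of $\xi_{st}$ thus gives a trivialization of $TP$, unique up to homotopy, which we call \emph{canonical}.

Let $K\subset P$ be an oriented, homologically nontrivial simple closed curve. Then $K$ can be Legendrian realized on $P$. Its Thurston-Bennequin number is its page framing, and its rotation number is its winding number with respect to the canonical trivialization. Legendrian surgery on $K$ keeps the page and composes the monodromy with the right-handed Dehn twist $t_K$.

\begin{definition}
A triple of integers $(b,m,r)$ is \emph{realizable} if there are $P$ and $K$ as above with the following properties.
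\begin{itemize}
\item $P$ is planar and has $b$ boundary components.
\item $K$ is unknotted in $S^3$, and has page framing $-m$ and winding number $r$.
\end{itemize}
\end{definition}

Legendrian unknots are determined by their classical invariants (\cite{EF}). Hence
\begin{equation}\label{eq:upper}
\bn(\xi_{m+1,r})\leq b \quad\text{whenever $(b,m,r)$ is realizable.}
\end{equation}
Reversing the orientation of $K$ changes the sign of $r$. The core of a positive Hopf band realizes $(2,1,0)$. Our second building block is the following.

\begin{proposition}[Farkas {\cite[Section 4]{F}}]\label{prop:Farkas}
There is a planar open book supporting $(S^3,\xi_{st})$, with four binding components, whose page contains a Legendrian unknot with Thurston-Bennequin number $-6$ and rotation number $\pm1$. In other words, $(4,6,\pm 1)$ is realizable.
\end{proposition}

Realizable triples can be added as follows.

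\begin{lemma}\label{lem:sum}
If $(b_1,m_1,r_1)$ and $(b_2,m_2,r_2)$ are realizable, then so are both of the triples
\begin{equation*}
(b_1+b_2-1,\ m_1+m_2,\ r_1+r_2\pm1).
\end{equation*}
\end{lemma}
\begin{proof}
Let $K_i\subset P_i$ $(i=1,2)$ realize the given triples. Since $P_i$ is planar and $K_i$ is homologically nontrivial, $K_i$ separates $P_i$, and each side contains a component of $\partial P_i$. Choose an arc $\alpha_i$ from $K_i$ to $\partial P_i$ whose interior misses $K_i$. We take $\alpha_1$ and $\alpha_2$ either both on the left or both on the right of the respective curves.

Form the boundary connected sum $P=P_1\natural P_2$ at the endpoints of these arcs. It is a planar surface with $b_1+b_2-1$ boundary components, and it is a page of an open book supporting $(S^3,\xi_{st})\#(S^3,\xi_{st})=(S^3,\xi_{st})$. Let $K\subset P$ be the band sum of $K_1$ and $K_2$ along $\alpha_1\cup\alpha_2$. By our choice of sides, the band respects the orientations, so $[K]=[K_1]+[K_2]\neq 0$ in $H_1(P)$.

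The connected sum sphere separates $K_1$ from $K_2$ and meets the band in a single cocore. Hence $K$ is the connected sum of two unknots. Since the Seifert form of $P$ is the direct sum of those of $P_1$ and $P_2$, the page framing of $K$ is $-m_1-m_2$.

A trivialization of an oriented plane bundle over a 3-ball is unique up to homotopy. Therefore the canonical trivialization of $TP$ restricts to that of $TP_i$, and $K_i$ still has winding number $r_i$. The curves $K_1$, $K_2$ and $K$ cobound a pair of pants in $P$. By the Poincar\'e-Hopf theorem, the winding number of $K$ is $r_1+r_2+1$ if the arcs are on the left, and $r_1+r_2-1$ if they are on the right.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $k\geq 0$ be an integer with $n\geq 6k+1$ and $q\geq 2k$. Then $\bn(\xi_{n,r})\leq n-3k$.
\end{lemma}
\begin{proof}
Put $l=n-1-6k\geq 0$. Since $n\geq 2$, we have $k+l\geq 1$. Using Lemma~\ref{lem:sum}, add $k$ triples of the form $(4,6,\pm1)$ and $l$ copies of $(2,1,0)$. The result is
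\begin{equation*}
(3k+l+1,\ 6k+l,\ s)=(n-3k,\ n-1,\ s),
\end{equation*}
where $s$ is a sum of $k+(k+l-1)=n-2-4k$ independently chosen signs. Thus $s$ can be any integer with $|s|\leq n-2-4k$ and $s\equiv n\pmod 2$. Since $|r|=n-2-2q\leq n-2-4k$, we can take $s=r$. The claim follows from \eqref{eq:upper}.
\end{proof}

\section{Planar Lefschetz fibrations and $\rho$-invariants}\label{sec:tools}

Here we collect the known results needed for the lower bounds. The first one converts a planar open book into a Lefschetz fibration.

\begin{theorem}[Wendl \cite{W}]\label{thm:Wendl}
Let $W$ be a Stein filling of a contact 3-manifold supported by a planar open book with page $P$. Then, up to symplectic deformation, $W$ is the total space of a Lefschetz fibration over $D^2$ with fiber $P$, which induces the given open book and has only homologically nontrivial vanishing cycles.
\end{theorem}

Let $b$ be the number of components of $\partial P$, and let $c_1,\dots,c_N$ be the vanishing cycles of such a fibration. We regard $P$ as a disk in $\mathbb{R}^2$ with $b-1$ holes and orient each $c_i$ counterclockwise. The \emph{incidence matrix} $M$ is the $(b-1)\times N$ matrix whose $(j,i)$ entry is $1$ if $c_i$ encloses the $j$-th hole, and $0$ otherwise. It has no zero column. Since $W$ is obtained from $P\times D^2$ by attaching 2-handles along the $c_i$, we have
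\begin{equation}\label{eq:homology}
H_1(W;\mathbb{Z})=\operatorname{coker}M,\qquad H_2(W;\mathbb{Z})=\ker M\subset\mathbb{Z}^N .
\end{equation}
In particular, $N=b-1+b_2(W)-b_1(W)$.

\begin{proposition}[Ghiggini-Golla-Plamenevskaya \cite{GGP}]\label{prop:GGP}
If $A\in H_2(W;\mathbb{Z})$ corresponds to $(a_1,\dots,a_N)\in\ker M$, then
\begin{equation*}
A\cdot A=-\sum_i a_i^2,\qquad |\langle c_1(W),A\rangle|=\Bigl|\sum_i a_i\Bigr|.
\end{equation*}
\end{proposition}

Next let $Y$ be a closed oriented 3-manifold, and let $\chi\colon H_1(Y;\mathbb{Z})\to G$ be a homomorphism to a finite abelian group. We write $\rho(Y,\chi)$ for the associated Cheeger-Gromov $\rho$-invariant (see \cite{C}). It is additive over components and changes sign with the orientation. If $Y$ bounds a compact oriented 4-manifold $X$ over which $\chi$ extends, then
\begin{equation*}
\rho(Y,\chi)=\frac{1}{|G|}\sign \widetilde{X}-\sign X,
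\end{equation*}
where $\widetilde X$ is the induced $G$-cover. Suppose that $X$ is homotopy equivalent to a CW complex with $e$ cells of dimension two. Then $b_2(X)\leq e$ and $b_2(\widetilde X)\leq |G|e$, and hence
\begin{equation}\label{eq:cells}
|\rho(Y,\chi)|\leq 2e.
\end{equation}
For an isomorphism $\chi\colon H_1(L(n,1);\mathbb{Z})\to\mathbb{Z}/n$, the formula of Atiyah, Patodi and Singer \cite{APS} gives
\begin{equation}\label{eq:lens}
|\rho(L(n,1),\chi)|=\frac1n\sum_{k=1}^{n-1}\cot^2\frac{\pi k}{n}=\frac{(n-1)(n-2)}{3n}.
\end{equation}

\begin{theorem}[Cha \cite{C}]\label{thm:Cha}
There is a universal constant $C_0$ with the following property. If a closed oriented 3-manifold $Y$ has a simplicial triangulation with $T$ tetrahedra, then $|\rho(Y,\chi)|\leq C_0T$ for every $\chi$.
\end{theorem}

\section{Estimating the binding numbers}\label{sec:estimate}

We begin with the homological restrictions. Suppose that $\xi_{n,r}$ is supported by a planar open book with $b$ binding components. Let $W$ be the Stein filling given by the Legendrian surgery which defines $\xi_{n,r}$. It is simply connected, and $H_2(W;\mathbb{Z})\cong\mathbb{Z}$ is generated by a class of square $-n$ on which $c_1$ evaluates to $\pm r$.

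Apply Theorem~\ref{thm:Wendl} to $W$. By \eqref{eq:homology}, there are exactly $b$ vanishing cycles, and $\ker M$ is generated by a primitive vector $a=(a_1,\dots,a_b)$. By Proposition~\ref{prop:GGP}, we may choose its sign so that
\begin{equation}\label{eq:a}
\sum_i a_i^2=n,\qquad \sum_i a_i=|r|.
\end{equation}

\begin{lemma}\label{lem:lower}
If $q=0$, then $b\geq n$. If $q\geq1$, then $b\geq n-3q+3$.
\end{lemma}
\begin{proof}
Put $S=\sum_i (a_i-1)(a_i-2)/2$. By \eqref{eq:a}, we have $2S=n-3|r|+2b$. Substituting $|r|=n-2-2q$, we get
\begin{equation}\label{eq:S}
b=n-3q-3+S.
\end{equation}
Every term of $S$ is nonnegative. An entry $a_i=-1$ contributes $3$, and an entry $a_i\leq-2$ contributes at least $6$.

Since $M$ has no zero column and $Ma=0$, every index belongs to a set of indices over which the entries of $a$ sum to zero. It follows that $a$ has a negative entry, and that
\begin{equation}\label{eq:max}
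\max_i a_i\leq \sum_{a_j<0}|a_j|.
\end{equation}
In particular $S\geq 3$, and \eqref{eq:S} gives the claim for $q=0$.

Suppose that $S<6$. Then $a$ has exactly one negative entry, and this entry is $-1$. By \eqref{eq:max}, all other entries are $0$ or $1$. Hence $n-|r|=\sum_i a_i(a_i-1)=2$, that is, $q=0$. So $S\geq 6$ whenever $q\geq 1$, and \eqref{eq:S} completes the proof.
\end{proof}

\begin{lemma}\label{lem:small}
If $n\leq 6$, then $b\geq n$. If $n\leq 10$, then $b\geq n-3$.
\end{lemma}
\begin{proof}
Let $s$ be the number of nonzero entries of $a$, so that $s\leq b$. If $|a_i|\leq1$ for all $i$, then $s=n$ and both claims hold. Assume from now on that $|a_i|\geq 2$ for some $i$.

Since $\ker M$ has rank one, the $s$ columns of $M$ corresponding to the nonzero entries of $a$ span a space of dimension $s-1$. Choosing $s-1$ independent rows, we obtain an $(s-1)\times s$ matrix $M'$ of rank $s-1$ with entries $0$ and $1$. By Cramer's rule and the primitivity of $a$, the vector of signed maximal minors of $M'$ is a nonzero integer multiple of the vector of nonzero entries of $a$. A square matrix of size at most two with entries $0$ and $1$ has determinant $0$ or $\pm1$. Hence $s\geq4$, and $n\geq 4+1+1+1=7$. This proves the first claim.

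Now let $n\leq 10$. As $s\geq 4$, no entry has absolute value greater than $2$. If exactly one entry has absolute value $2$, then $s=n-3$ and we are done. Otherwise $s=4$, and the nonzero entries have absolute values $2,2,1,1$. A $3\times3$ matrix with entries $0$ and $1$ has determinant of absolute value at least $2$ only if its columns are $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$ in some order. Two different triples of columns of $M'$ must be of this form. They share two columns, so the remaining two columns of $M'$ coincide. Then some maximal minor of $M'$ vanishes, which is a contradiction.
\end{proof}

We turn to the inequality for $\rho$-invariants. The vanishing cycles may be arbitrarily complicated relative to each other, but each of them separately is standard up to a diffeomorphism of the page. The cobordism in the proof below separates them.

\begin{proposition}\label{prop:rho}
There is a universal constant $C$ with the following property. Let $(Y,\xi)$ be supported by a planar open book with $b$ binding components, and let $W$ be a Stein filling of $(Y,\xi)$. Then
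\begin{equation*}
|\rho(Y,\chi)|\leq C\,b\,\bigl(b-1+b_2(W)\bigr)
\end{equation*}
for every homomorphism $\chi$ from $H_1(Y;\mathbb{Z})$ to a finite abelian group.
\end{proposition}
\begin{proof}
Let $\pi\colon W\to D^2$ be the Lefschetz fibration given by Theorem~\ref{thm:Wendl}, with fiber $P$ and with $N$ critical points in distinct fibers. Since $N\leq b-1+b_2(W)$, it suffices to prove $|\rho(Y,\chi)|\leq CbN$. If $N=0$, then $W=P\times D^2$ is homotopy equivalent to a graph and $\chi$ extends over $W$, so $\rho(Y,\chi)=0$ by \eqref{eq:cells}. We assume $N\geq 1$.

We first construct the cobordism. Let $B\subset D^2$ be the complement of small disjoint open disks around the critical values, and put $E=\pi^{-1}(B)$. This is a $P$-bundle over $B$ whose horizontal boundary is identified with $\partial P\times B$. Put $E_0=\pi^{-1}(\partial D^2)$, and let $E_1,\dots,E_N$ be the preimages of the inner boundary circles of $B$. For $i\geq 1$, the manifold $E_i$ is the mapping torus of one Dehn twist $t_{c_i}$, with its usual boundary trivialization. Cap off the circle $\partial D^2\subset \partial B$ by a new disk $\Delta$, and write $\widehat B=B\cup\Delta$ for the resulting sphere with $N$ holes. Define
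\begin{equation*}
X=E\cup\bigl(\partial P\times \widehat B\times[0,1]\bigr),
\end{equation*}
where $\partial P\times B\subset E$ is identified with $\partial P\times B\times\{0\}$. After smoothing corners, $X$ is a compact oriented 4-manifold with two boundary components. One is
\begin{equation*}
E_0\cup(\partial P\times\Delta\times\{0\}),
\end{equation*}
which is the given open book and hence a copy of $Y$. The other, after absorbing the collar $\partial P\times\partial\widehat B\times[0,1]$, is
\begin{equation*}
Y'=E_1\cup\dots\cup E_N\cup(\partial P\times\widehat B).
\end{equation*}

We next extend $\chi$ over $X$. Note that $X$ deformation retracts onto $E\cup(\partial P\times\Delta)$. Since $P$ is planar, a diffeomorphism fixing $\partial P$ acts trivially on $H_1(P)$. Using the section determined by a point of $\partial P$, we therefore have compatible splittings
\begin{equation*}
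H_1(E_0)=H_1(P)\oplus H_1(\partial D^2),\qquad H_1(E)=H_1(P)\oplus H_1(B).
\end{equation*}
The class of $\partial D^2$ is primitive in $H_1(B)\cong\mathbb{Z}^N$, so $H_1(E)\cong H_1(E_0)\oplus\mathbb{Z}^{N-1}$. The groups $H_1(Y)$ and $H_1(X)$ are obtained from $H_1(E_0)$ and $H_1(E)$ by killing the same $b$ elements of $H_1(E_0)$, namely the meridians of the solid tori $\partial P\times\Delta$. Hence $H_1(Y)\to H_1(X)$ is split injective, and $\chi$ extends over $X$. Let $\chi'$ be the restriction of an extension to $Y'$.

The surfaces $P$ and $B$ are homotopy equivalent to wedges of $b-1$ and $N$ circles. Thus $E$ is homotopy equivalent to a CW complex with $(b-1)N$ cells of dimension two. Each of the $b$ solid tori adds one more. Applying \eqref{eq:cells} to $\partial X$, we obtain
\begin{equation}\label{eq:compare}
|\rho(Y,\chi)|\leq|\rho(Y',\chi')|+2\bigl((b-1)N+b\bigr)\leq |\rho(Y',\chi')|+4bN.
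\end{equation}

It remains to triangulate $Y'$. All constants implied by the $O$-notation below are universal. Divide each component of $\partial P$ and of $\partial\widehat B$ into three edges. Then each torus of $\partial P\times\partial\widehat B$ is divided into nine squares. Extend the subdivision of $\partial \widehat B$ to a triangulation of $\widehat B$ with $O(N)$ triangles. This divides $\partial P\times\widehat B$ into $O(bN)$ triangular prisms.

Fix $i\geq 1$, and let $A_i\subset P$ be an annular neighborhood of $c_i$ supporting $t_{c_i}$. The closure $Q_i$ of $P-A_i$ consists of two planar surfaces with $b+2$ boundary circles in total. Hence it has a triangulation with $O(b)$ triangles which extends the subdivision of $\partial P$ and has three edges on each component of $\partial A_i$. This triangulation depends on $i$, but no compatibility is needed, since $E_1,\dots,E_N$ are disjoint. The manifold $E_i$ is the union of $Q_i\times S^1$ and the mapping torus of $t_{c_i}|_{A_i}$. The first piece is divided into $O(b)$ triangular prisms. The second piece, together with the subdivision of its boundary into squares, is up to homeomorphism independent of all the data. It therefore has a fixed regular cell decomposition extending that subdivision.

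These decompositions agree along all the gluing tori. They form a regular cell decomposition of $Y'$ with $O(bN)$ cells of dimension three, each having a bounded number of faces. Its barycentric subdivision is a simplicial triangulation with $O(bN)$ tetrahedra. By Theorem~\ref{thm:Cha}, we have $|\rho(Y',\chi')|=O(bN)$, and \eqref{eq:compare} proves the claim.
\end{proof}

The theorems of the introduction now follow.

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
The two displayed inequalities in (1) are Lemmas~\ref{lem:lower} and~\ref{lem:upper}. Since $n\geq 2q+2$, the minimum in the upper bound is at least $\lfloor q/3\rfloor$. Hence $n-\bn(\xi_{n,r})\geq 3\lfloor q/3\rfloor\geq q-2$, which gives the last assertion of (1).

For (2), apply Proposition~\ref{prop:rho} to the Stein filling $W$ of $\xi_{n,r}$ used at the beginning of this section. Since $b_2(W)=1$, formula \eqref{eq:lens} yields
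\begin{equation*}
\frac{(n-1)(n-2)}{3n}\leq C\bn(\xi_{n,r})^2 .
\end{equation*}
The left side is at least $n/8$ for $n\geq 4$. As $\bn(\xi_{n,r})\geq1$ for $n=2,3$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:upper} with $k=0$ gives $\bn(\xi_{n,r})\leq n$. If $|r|\geq n-4$, then $q\leq1$, and equality holds by Lemma~\ref{lem:lower}. If $n\leq 6$, then equality holds by Lemma~\ref{lem:small}.

In the remaining cases $n\geq 7$ and $q\geq2$, so Lemma~\ref{lem:upper} with $k=1$ gives $\bn(\xi_{n,r})\leq n-3$. The reverse inequality follows from Lemma~\ref{lem:lower} if $|r|=n-6$, and from Lemma~\ref{lem:small} if $n\leq 10$.
\end{proof}

Theorem~\ref{thm:bounds}(1) gives linear growth of $\bn(\xi_{n,r})$ in $n$ as long as $|r|/n$ stays above a fixed number greater than $1/3$. For smaller $|r|$, our bounds leave a gap between $c\sqrt n$ and roughly $n/2$. We expect the upper bound to have the correct order.

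\begin{conjecture}
There is a constant $c>0$ such that $\bn(\xi_{n,r})\geq cn$ for all $n$ and $r$.
\end{conjecture}

\begin{remark}
The proof of Proposition~\ref{prop:rho} uses planarity twice. It provides the Lefschetz fibration, and it guarantees that each Dehn twist acts trivially on the homology of the page, so that $\chi$ extends over $X$. The argument therefore gives no lower bound for the complexity of pages of positive genus.
\end{remark}

\end{document}
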